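\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\title[Sharp hydrodynamic limits for a BGK-type mixture]
{Sharp hydrodynamic limits for a BGK-type mixture:\\ Euler rate, initial layer and Navier--Stokes correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
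\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sk}{\mathsf k}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\mo}[1]{\langle #1\rangle}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the BGK-type model for a binary isentropic mixture introduced by Cho, Choi, Hwang and Song, who derived the two-phase Euler equations from it with rate $\e^{1/8}$ in the Knudsen number for well-prepared data. We obtain the rate $\e$ and show that it is optimal. The result holds for every solution of finite entropy, all admissible adiabatic exponents, arbitrary constant collision frequencies, and initial data far from local equilibrium. For smooth data we also justify an expansion of the moments to all orders, with its initial layer, and the two-phase Navier--Stokes approximation with error $\e^2$. The proofs rest on a stability estimate, uniform in $\e$, which is derived from the Duhamel formula by convex duality and does not use the entropy dissipation.
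\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{isentropic Euler equations} describe a compressible gas whose pressure is a power $\rho^\gamma$ of its density. In dimension $n$ and for $1<\gamma\le\frac{n+2}{n}$, they are the moment equations of a family of compactly supported equilibria. These equilibria underlie the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT94}. Bouchut \cite{B99} used them to build a BGK model with a convex kinetic entropy.

For a single gas, the limit of vanishing Knudsen number $\e$ was established by Berthelin and Bouchut \cite{BB02} in one dimension, beyond shocks but without a rate. Berthelin and Vasseur \cite{BV05} treated all dimensions, before shocks and for well-prepared data, by the relative entropy method \cite{D79}. Choi and Hwang \cite{CH24} and Koo and Song \cite{KS24} constructed solutions, and \cite{KS24} completed the limit in the whole range of $\gamma$. In this approach the entropy dissipation bounds the distance to local equilibrium by $O(\e^{1/2})$, and that bound enters the relative entropy as an error term. Carrillo and Koo \cite{CK26} recently carried the scheme over to nonlinear Fokker--Planck equations with the same equilibria.

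For mixtures, Cho, Choi, Hwang and Song \cite{CCHS} coupled two of Bouchut's models through a common velocity, in the spirit of \cite{AAP02}. Theirs is the work closest to the present one. They assume unit collision frequencies, $\gamma_i\le2$, an entropy inequality and well-prepared data. They then bound the relative entropy with respect to a strong solution of the two-phase Euler system by $\e^{1/4}$, so that the moments converge at the rate $\e^{1/8}$ \cite[Theorem 4.1]{CCHS}. They also derive a Navier--Stokes correction formally.

Two methods give better rates for related models. The first absorbs the error term into the dissipation. It yields a relative entropy of order $\e$, hence the rate $\e^{1/2}$; see Tzavaras \cite{T05} for hyperbolic relaxation and Alves \cite{A26} for a conditional result on the nonisothermal BGK model. The second is the Hilbert expansion of Caflisch \cite{C80}, to which Lachowicz \cite{L87} added the initial layer. It reaches the rate $\e$ for particular regular solutions of the Boltzmann equation. It does not apply directly here, because the derivatives of a truncated Maxwellian become singular at the edge of its support. For $\gamma=\frac{n+2}{n}$ the first derivative is already a singular measure.

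We now describe the model, using mass distributions as unknowns. For $i=1,2$, fix $\gamma_i\in(1,\frac{n+2}{n}]$ and constants $\kappa_i,\nu_i>0$, and set
\[
p_i(\rho)=\kappa_i\rho^{\gamma_i},\qquad s_i=\frac{p_i}{\gamma_i-1},\qquad \mu_i=s_i',\qquad d_i=\frac{2}{\gamma_i-1}-n\ge0 .
\]
A \emph{state} is a vector $z=(\rho,\rho u)$ with $\rho\ge0$ and $u\in\R^n$, where $u=0$ if $\rho=0$. Its Maxwellian is
\[
\cM_i[z]=G_i(\phi_i[z]),\qquad \phi_i[z](v)=\mu_i(\rho)-\tfrac12|v-u|^2,\qquad G_i(r)=c_i\,r^{d_i/2}\mathbf 1_{r>0}.
\]
We write $\mo g=\int_{\R^n}(1,v)g\,dv$, and the constant $c_i$ is fixed by $\mo{\cM_i[z]}=z$. For a pair of states $Z=(Z_1,Z_2)$ with $Z_i=(\rho_i,\rho_iu_i)$, put
\[
W_i[Z]=(\rho_i,\rho_iu),\qquad u=\frac{\nu_1\rho_1u_1+\nu_2\rho_2u_2}{\nu_1\rho_1+\nu_2\rho_2}.
\]
The model, posed for $(x,v)\in\T^n\times\R^n$ and $0<\e\le1$, is
\begin{equation}\label{bgk}
\pa_tf_i+v\cdot\nabla_xf_i=\frac{\nu_i}{\e}\big(\cM_i[W_i[Z]]-f_i\big),\qquad Z_i=\mo{f_i},\qquad f_i(0)=f_i^\ini .
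\end{equation}
It is the system of \cite{CCHS} after multiplying the $i$th unknown there by the particle mass $m_i$, with $\kappa_i=m_i^{n(\gamma_i-1)/2-\gamma_i}$.

Let $\Phi_i(r)=\int_0^rG_i$ and let $\Psi_i$ be its Legendre transform. For $g\ge0$,
\[
\Psi_i(g)=\frac{g^{1+2/d_i}}{c_i^{2/d_i}(1+2/d_i)}\quad\text{if }d_i>0,\qquad \Psi_i(g)=\infty\cdot\mathbf 1_{g>c_i}\quad\text{if }d_i=0 .
\]
The kinetic entropy is $h_i(g)=\frac12|v|^2g+\Psi_i(g)$. A pair $f_1,f_2\ge0$ has \emph{finite entropy} if $\sum_i\iint(f_i+h_i(f_i))\,dxdv<\infty$. A \emph{solution} on $[0,T]$ is a pair for which this integral is bounded in time and
\begin{equation}\label{duhamel}
f_i(t)=e^{-\nu_it/\e}S_tf_i^\ini+\int_0^t\sk_i(\tau)\,S_\tau\cM_i\big[W_i[Z(t-\tau)]\big]\,d\tau,\qquad \sk_i(\tau)=\frac{\nu_i}{\e}e^{-\nu_i\tau/\e},
\end{equation}
where $S_\tau g(x,v)=g(x-\tau v,v)$. By uniqueness for the linear transport equation, every distributional solution with such a bound is of this form. We assume neither an entropy inequality nor any bound uniform in $\e$. Solutions exist for all data of finite entropy, but we do not know whether they are unique.

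The conserved quantities are $\Pi Z=(\rho_1,\rho_2,\rho_1u_1+\rho_2u_2)$. Conversely, to $U=(\rho_1,\rho_2,\rho\bu)$ with $\rho=\rho_1+\rho_2$ we associate the pair $\iota U$ with components $\iota_iU=(\rho_i,\rho_i\bu)$. The two-phase Euler system, abbreviated as $\pa_tU+\nabla\cdot\cA(U)=0$, is
\begin{equation}\label{euler}
\pa_t\rho_i+\nabla\cdot(\rho_i\bu)=0,\qquad \pa_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)+\nabla p=0,\qquad p=p_1(\rho_1)+p_2(\rho_2).
\end{equation}
Errors are measured by the entropy $\eta_i(z)=\frac12\rho|u|^2+s_i(\rho)$ through
\[
\eta_i(z|\bar z)=\tfrac12\rho|u-\bar u|^2+s_i(\rho)-s_i(\bar\rho)-\mu_i(\bar\rho)(\rho-\bar\rho),\qquad
\cE(Z|\bar Z)=\sum_{i=1}^2\int_{\T^n}\eta_i(Z_i|\bar Z_i)\,dx .
\]
The functional $\cE(U|\bar U):=\cE(\iota U|\iota\bar U)$ is the relative entropy of \cite{CCHS}.

Our first result, Theorem \ref{thm:euler}, replaces the error $\e^{1/4}$ in the relative entropy by $\e^2$. The Euler solution needs only the regularity assumed in \cite{CCHS} if $n\ge2$, and $H^2$ regularity if $n=1$. The data may be far from equilibrium, and the species may start with different velocities. Our second result, Theorem \ref{thm:ns}, concerns smooth data. It expands the moments of every solution to all orders, bounds the relative entropy with respect to the Navier--Stokes solution by $\e^4$ outside the initial layer, and shows that the first result is optimal. Taking two identical species gives both theorems for a single gas, where they also appear to be new. We do not treat density-dependent collision frequencies, or limit flows with vacuum or shocks.

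The proof reads \eqref{duhamel} as a closed equation for the moments: the present state is an average of freely transported past Maxwellians, much as in Brenier's transport-collapse scheme \cite{Br84}. We test this equation with the difference of the entropy variables, relying on the convex duality behind \cite{B99}. The Maxwellian is then differentiated only under an integral in $v$, where its singularity is harmless. This gives stability of any approximate solution of the moment equation, so no approximation of $f_i$ itself is needed. Relative entropies with respect to corrected profiles were used in other settings by Saint-Raymond \cite{SR09}, for initial layers in the incompressible Euler limit, and by Huo, J\"ungel and Tzavaras \cite{HJT19}, for the Chapman--Enskog correction of fluid mixtures with high friction.

Section \ref{sec:pre} collects the properties of the entropy and of the Maxwellians. Section \ref{sec:stab} proves the stability estimate. The Euler limit is treated in Section \ref{sec:euler} and the higher-order approximations in Section \ref{sec:ns}. Appendix \ref{app} constructs solutions.

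\section{Structural properties: Duality and regularity in velocity}\label{sec:pre}

Throughout, $\cK$ is a compact subset of $(0,\infty)\times\R^n$. Constants may depend on the parameters of the model, on $T$, on $\cK$ and on the bounds $L$ below. They never depend on $\e$ or on the choice of solution. We write $\nu Z=(\nu_1Z_1,\nu_2Z_2)$ and
\[
\beta=\tfrac12\min\{\nu_1,\nu_2\}.
\]
The definition of the common velocity gives $\Pi\nu(Z-W[Z])=0$. More precisely, for positive densities,
\begin{equation}\label{relax}
\cQ(Z):=\nu(W[Z]-Z)=-\lambda(\Pi Z)\,(Z-\iota\Pi Z),\qquad \lambda=\frac{\nu_1\nu_2\,\rho}{\nu_1\rho_1+\nu_2\rho_2}\ge2\beta .
\end{equation}
Since $u$ is a weighted mean of $u_1$ and $u_2$, we also have
\begin{equation}\label{mean}
\sum_i\nu_i\eta_i(W_i[Z])\le\sum_i\nu_i\eta_i(Z_i),\qquad \sum_i\nu_i\eta_i(W_i[Z]|\bar W_i)\le\sum_i\nu_i\eta_i(Z_i|\bar W_i),
\end{equation}
provided that the states $\bar W_1,\bar W_2$ have the same velocity.

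\begin{lemma}\label{lem:eta}
For all states $z$ and all $\bar z\in\cK$, the quantity $\eta_i(z|\bar z)$ is bounded above and below by constant multiples of $\min\{|z-\bar z|^2,1\}(1+\eta_i(z))$. In particular, for $A\ge0$,
\begin{equation}\label{crit}
\min\{|z-\bar z|^2,1\}\lesssim A\quad\text{and}\quad\eta_i(z)\lesssim1+A\qquad\Longrightarrow\qquad\eta_i(z|\bar z)\lesssim A .
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $\eta_i$ is bounded and positive definite near $\cK$. This settles the case $|z-\bar z|\le r$ for a small $r$. If $|z-\bar z|>r$, convexity gives $\eta_i(z|\bar z)\ge c>0$. Moreover $\frac12\eta_i(z)-C\le\eta_i(z|\bar z)\le2\eta_i(z)+C$, because $|z|\le a\eta_i(z)+C_a$ for every $a>0$. Finally, \eqref{crit} follows from $\min\{A,1\}(1+A)\le2A$.
\end{proof}

Let $\bar Z,\bar Z'$ take values in $\cK^2$. The map $\iota\Pi$ is Lipschitz near $\cK^2$ and does not increase $\sum_i\eta_i$. Hence \eqref{crit} yields
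\begin{equation}\label{triangle}
\cE(Z|\bar Z')\le C\cE(Z|\bar Z)+C\|\bar Z-\bar Z'\|_{L^2}^2,\qquad \cE(\Pi Z|\Pi\bar Z)\le C\cE(Z|\bar Z).
\end{equation}
Separating the sets $\{|Z_i-\bar Z_i|\le r\}$ and $\{|Z_i-\bar Z_i|>r\}$, we also find that, as long as $\cE(Z|\bar Z)$ stays bounded,
\begin{equation}\label{norms}
\|\rho_i-\bar\rho_i\|_{L^{\min\{\gamma_i,2\}}}+\|Z_i-\bar Z_i\|_{L^1}+\|\rho_iu_i\otimes u_i-\bar\rho_i\bar u_i\otimes\bar u_i\|_{L^1}\le C\cE(Z|\bar Z)^{1/2}.
\end{equation}

We identify an affine function $\delta(v)$ with its vector of coefficients, of length $|\delta|$, so that $\int\delta g\,dv=\delta\cdot\mo g$. A function $\zeta(v)$ is \emph{admissible} if
\[
-L(1+|v|^2)\le\zeta(v)\le L-\tfrac14|v|^2 .
\]
The functions $\phi_i[z]$, $z\in\cK$, are admissible with a common $L$. For admissible $\zeta$, affine $\delta$, and $g\ge0$ with $g+h_i(g)\in L^1(\R^n)$, define
\begin{align*}
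H_i(g|\zeta)&=\int_{\R^n}\big(\Psi_i(g)+\Phi_i(\zeta)-g\zeta\big)\,dv,\\
Q_i(\zeta;\delta)&=\int_{\R^n}\big(\Phi_i(\zeta+\delta)-\Phi_i(\zeta)-\delta G_i(\zeta)\big)\,dv .
\end{align*}
Both integrands are nonnegative, and the first vanishes when $g=G_i(\zeta)$. We note that
\begin{equation}\label{pressure}
\int\Phi_i(\phi_i[z])\,dv=p_i(\rho),\qquad\int(v-u)\otimes(v-u)\cM_i[z]\,dv=p_i(\rho)\I .
\end{equation}
Indeed, as functions of $\mu_i$, both sides of the first identity vanish at $0$ and have derivative $\rho$. The second follows from the first by an integration by parts.

\begin{lemma}\label{lem:dual}
Let $z=\mo g$ and $\bar z\in\cK$. Then
\begin{align}
&H_i(g|\phi_i[z])=\int h_i(g)\,dv-\eta_i(z),\qquad H_i(g|\phi_i[\bar z])=H_i(g|\phi_i[z])+\eta_i(z|\bar z),\label{pyth}\\
&\eta_i(z|\bar z)+Q_i(\phi_i[\bar z];\delta)=\delta\cdot(z-\bar z)\qquad\text{for }\delta=\phi_i[z]-\phi_i[\bar z].\label{equality}
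\end{align}
Moreover, for every admissible $\zeta$ and affine $\delta$,
\begin{equation}\label{young}
\delta\cdot\mo{g-G_i(\zeta)}\le H_i(g|\zeta)+Q_i(\zeta;\delta),\qquad \int(1+|v|^2)g\,dv\le C\big(1+H_i(g|\zeta)\big).
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{pressure} and $p_i=\rho\mu_i-s_i$. The function
\[
\delta=\phi_i[z]-\phi_i[\bar z]=\mu_i(\rho)-\mu_i(\bar\rho)+\tfrac12|u-\bar u|^2+(v-u)\cdot(u-\bar u)
\]
satisfies $\delta\cdot z-p_i(\rho)+p_i(\bar\rho)=\eta_i(z|\bar z)$. By \eqref{pressure}, this gives the other two identities. The inequalities follow from $H_i(g|\zeta+\delta)\ge0$ and from Young's inequality $g\zeta'\le\Psi_i(g)+\Phi_i(\zeta')$ with $\zeta'=\zeta+\frac18(1+|v|^2)$.
\end{proof}

The next lemma replaces the missing smoothness of the Maxwellian. Fix a ball $B$ outside which $L-\frac14|v|^2\le-2(1+|v|)$, and let $\|\cdot\|_B$ be the norm of $W^{1,\infty}(B)$.

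\begin{lemma}\label{lem:key}
There is $r\in(0,1)$ with the following property. Let $\phi=\phi_i[\bar z]$ with $\bar z\in\cK$, let $\zeta$ be admissible with $\|\zeta-\phi\|_B\le r$, and let $|\delta|\le r$. Then
\[
Q_i(\zeta;\delta)\le C|\delta|^2,\qquad |Q_i(\zeta;\delta)-Q_i(\phi;\delta)|\le C\|\zeta-\phi\|_B|\delta|^2,\qquad \int|G_i(\zeta)-G_i(\phi)|\,dv\le C\|\zeta-\phi\|_B .
\]
\end{lemma}

\begin{proof}
We drop the index $i$. All integrands vanish outside $B$, so we integrate over $B$. Suppose first that $d>0$ and that $g=\zeta-\phi$ is smooth on $\bar B$.

For $a\in[0,1]$ and small $r$, we can write $\phi_a:=\phi+a\delta=\mu-\frac12|v-u|^2$, where $(\mu,u)$ is bounded and $\mu$ is bounded away from zero. With $\zeta_a=\phi_a+g$ we have
\[
(v-u)\cdot\nabla_v\zeta_a=2\zeta_a-w,\qquad w:=2\mu+2g-(v-u)\cdot\nabla_vg=2\mu+O(\|g\|_B).
\]
For small $r$ we get $w\ge\mu$. Thus $0$ is a regular value of $\zeta_a$, and $G(\zeta_a)\in W^{1,1}(B)$ has compact support in $B$. Multiply the last identity by $G'(\zeta_a)\psi$ with $\psi$ smooth, use $2\zeta_aG'(\zeta_a)=dG(\zeta_a)$, and integrate by parts:
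\begin{equation}\label{ibp}
\int_Bw\,G'(\zeta_a)\,\psi\,dv=\int_BG(\zeta_a)\big((d+n)\psi+(v-u)\cdot\nabla_v\psi\big)\,dv .
\end{equation}
The choice $\psi=1$ gives $\int G'(\zeta_a)\,dv\le C$. The same bound holds with $g$ replaced by $a'g$ for $a'\in[0,1]$. Integrating in $a'$ gives
\[
\int|G(\zeta_a)-G(\phi_a)|\,dv\le C\|g\|_B ,
\]
which for $a=0$ is the third claim. Now take $\psi=\delta(v)^2$ in \eqref{ibp} and subtract the same identity for $g=0$. The last two bounds yield
\[
2\mu\Big|\int\big(G'(\zeta_a)-G'(\phi_a)\big)\delta(v)^2\,dv\Big|\le C\|g\|_B|\delta|^2 .
\]
Since $Q(\zeta;\delta)=\int_0^1(1-a)\int G'(\zeta_a)\delta(v)^2\,dv\,da$, the first two claims follow.

A Lipschitz function $g$ is a uniform limit of smooth functions with the same bounds, and the claims pass to the limit. Finally, for fixed $c_i$ the constants are uniform in $d\in(0,1]$. The case $d=0$ therefore follows by dominated convergence as $d\downarrow0$.
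\end{proof}

As a consequence (compare the stability estimate in \cite{KS24}),
\begin{equation}\label{lip}
\|\cM_i[z]-\cM_i[\bar z]\|_{L^1(\R^n)}\le C|z-\bar z|\qquad\text{for all states $z$ and all }\bar z\in\cK .
\end{equation}
For $z$ near $\bar z$ this is the third claim of the lemma. Otherwise we bound the left-hand side by $\rho+\bar\rho$.

\section{Uniform stability: Relative entropy in Duhamel form}\label{sec:stab}

We introduce a weight which records the initial layer:
\[
\chi(t)=\e+e^{-\beta t/\e},\qquad\int_0^T\frac{\chi(t)}{\e}\,dt\le T+\frac1\beta .
\]
A \emph{reference flow} consists of two measurable maps $\bar W,Y:[0,T]\times\T^n\to\cK^2$. We require that $\bar W_1$ and $\bar W_2$ have the same velocity, and that $\bar W$ be Lipschitz with
\begin{equation}\label{ref}
|\nabla_x\bar W|\le L,\qquad|\pa_t\bar W|\le L\chi(t)/\e .
\end{equation}
The map $\bar W$ approximates $W[Z]$, and $Y$ approximates the moments of the freely transported data,
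\[
F_i(t)=\mo{S_tf_i^\ini}.
\]
Inserting them in \eqref{duhamel} produces the moments $\hat Z$ and the residual $R$:
\begin{equation}\label{hat}
\hat Z_i(t)=e^{-\nu_it/\e}Y_i(t)+\int_0^t\sk_i(\tau)\mo{S_\tau\cM_i[\bar W_i(t-\tau)]}\,d\tau,\qquad R=\Pi\nu(\hat Z-\bar W).
\end{equation}

\begin{proposition}\label{prop:stab}
Let $f$ be a solution of \eqref{bgk} with moments $Z$, and let $(\bar W,Y)$ be a reference flow. Suppose that, for some $\alpha\ge0$ and all $t\in[0,T]$,
\[
\|R(t)\|_{L^2}\le\alpha\chi(t),\qquad\cE(F(t)|Y(t))\le\alpha^2e^{\beta t/\e}.
\]
Then, for every $t\in[0,T]$ and every measurable $\bar Z:\T^n\to\cK^2$,
\[
\cE(Z(t)|\bar Z)\le C\big(\alpha^2+e^{-1/(C\e)}+\|\hat Z(t)-\bar Z\|_{L^2}^2\big).
\]
\end{proposition}

\begin{proof}
Write $W=W[Z]$. The first three steps are pointwise in $(t,x)$.

\emph{Step 1: Representation.} On the set $[0,t]\cup\{*\}$, let $P_i$ be the probability measure with density $\sk_i$ on $[0,t]$ and mass $e^{-\nu_it/\e}$ at the extra point $*$. For $\tau\in[0,t]$ put
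\[
g_i^\tau(v)=\cM_i[W_i(t-\tau,x-\tau v)](v),\quad \zeta_i^\tau(v)=\phi_i[\bar W_i(t-\tau,x-\tau v)](v),\quad\omega_\tau=\tau+e^{-\beta(t-\tau)/\e},
\]
and put $g_i^*=\cM_i[F_i(t,x)]$, $\zeta_i^*=\phi_i[Y_i(t,x)]$, $\omega_*=1$. By \eqref{duhamel}, \eqref{hat} and $\nu_i\ge2\beta$,
\[
Z_i=\int\mo{g_i^\tau}\,dP_i,\qquad\hat Z_i=\int\mo{G_i(\zeta_i^\tau)}\,dP_i,\qquad\int\omega_\tau\,dP_i\le C\chi(t).
\]
We shall compare the present relative entropy $\fe$ with the average $A$ of the past ones, where
\[
\fe=\sum_i\nu_i\eta_i(W_i|\bar W_i),\qquad a_i^\tau=H_i(g_i^\tau|\zeta_i^\tau),\qquad A_i=\int a_i^\tau\,dP_i,\qquad A=\sum_i\nu_iA_i .
\]

The $\zeta_i^\tau$ are uniformly admissible. The function $\phi_i[z](v)+\frac12|v|^2$ is affine in $v$, with coefficients that are Lipschitz in $z\in\cK$. Hence \eqref{ref} gives
\begin{equation}\label{zeta}
|\zeta_i^\tau-\zeta_i^0|\le C\omega_\tau(1+|v|^2),\qquad\|\zeta_i^\tau-\zeta_i^0\|_B\le C\omega_\tau,\qquad\|\zeta_i^\tau-\phi_i[\bar W_i(t-\tau,x)]\|_B\le C\tau,
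\end{equation}
the last bound for $\tau\ne*$. Choose $\tau_0>0$ so that this last bound is at most $r$ for $\tau\le\tau_0$. We claim that, for $|\delta|\le r$,
\[
Q_i(\zeta_i^\tau;\delta)\le Q_i(\zeta_i^0;\delta)+C\omega_\tau|\delta|^2+C\mathbf 1_{\tau_0<\tau\le t}.
\]
If $\|\zeta_i^\tau-\zeta_i^0\|_B\le r$, this is the second estimate of Lemma \ref{lem:key}. Otherwise $\omega_\tau$ is bounded below. In that case we use the first estimate of the lemma when $\tau\le\tau_0$ or $\tau=*$, and the trivial bound $Q_i\le C$ when $\tau>\tau_0$.

Integrating the first inequality of \eqref{young} against $P_i$, we obtain, with $\varpi=e^{-\beta\tau_0/\e}$,
\begin{equation}\label{star}
\delta\cdot(Z_i-\hat Z_i)\le A_i+Q_i(\zeta_i^0;\delta)+C\chi|\delta|^2+C\varpi\qquad\text{for all }|\delta|\le r .
\end{equation}
Next, the function $\int g_i^\tau\,dP_i$ has moments $Z_i$. Using \eqref{pyth} and Jensen's inequality, and then \eqref{zeta} and the second inequality of \eqref{young}, we find
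\begin{equation}\label{far}
\eta_i(Z_i|\bar W_i)\le\int H_i(g_i^\tau|\zeta_i^0)\,dP_i\le A_i+C\chi+C\int\omega_\tau a_i^\tau\,dP_i .
\end{equation}

\emph{Step 2: Rough bounds.} In \eqref{star} take $\delta=c(Z_i-\hat Z_i)/\max\{1,|Z_i-\hat Z_i|\}$ with $c$ small. Since $Q_i(\zeta_i^0;\delta)\le C|\delta|^2$ and $\chi\le2$, this gives
\[
\min\{|Z_i-\hat Z_i|^2,1\}\le C(A_i+\varpi).
\]
As $\omega_\tau\le T+1$, the bound \eqref{far} implies $\eta_i(Z_i)\le C(1+A_i)$. By \eqref{crit},
\begin{equation}\label{rough1}
\eta_i(Z_i|\bar Z_i)\le C\big(A_i+\varpi+|\hat Z_i-\bar Z_i|^2\big).
\end{equation}
A pair with positive densities and a common velocity is a smooth function of its image under $\Pi\nu$, and
\begin{equation}\label{PiW}
\Pi\nu(W-\bar W)=\Pi\nu(Z-\hat Z)+R .
\end{equation}
Therefore $\min\{|W-\bar W|^2,1\}\le C(A+\varpi+|R|^2)$. By \eqref{mean} and \eqref{crit},
\begin{equation}\label{rough2}
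\fe\le C\big(A+\varpi+|R|^2\big).
\end{equation}

\emph{Step 3: A bound with leading constant one.} We claim that
\begin{equation}\label{fine}
\fe\le A+C\chi\fe+C\sum_i\int\omega_\tau a_i^\tau\,dP_i+C\frac{|R|^2}{\chi}+C\varpi .
\end{equation}
Let $\delta_i=\phi_i[W_i]-\phi_i[\bar W_i]$. By Lemma \ref{lem:eta} there is $r_1>0$ such that $\fe\le r_1$ forces both densities to be positive, $|\delta_i|\le r$ and $|\delta_i|^2\le C\fe$. If $\fe>r_1$, the claim follows from \eqref{mean} and \eqref{far}, since $\chi\le\chi\fe/r_1$.

Let $\fe\le r_1$. The functions $\delta_1$ and $\delta_2$ have the same gradient $u-\bar u$, so $\sum_i\nu_i\delta_i\cdot z_i$ depends only on $\Pi\nu(z_1,z_2)$. By \eqref{equality}, \eqref{PiW} and \eqref{star},
\begin{align*}
\fe+\sum_i\nu_iQ_i(\zeta_i^0;\delta_i)&=\sum_i\nu_i\delta_i\cdot(W_i-\bar W_i)\le\sum_i\nu_i\delta_i\cdot(Z_i-\hat Z_i)+C\sqrt{\fe}\,|R|\\
&\le A+\sum_i\nu_iQ_i(\zeta_i^0;\delta_i)+C\chi\fe+C\varpi+C\sqrt{\fe}\,|R| .
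\end{align*}
The terms $Q_i$ cancel, and $\sqrt{\fe}\,|R|\le\chi\fe+|R|^2/\chi$. This proves \eqref{fine}.

\emph{Step 4: Integration.} Define
\[
E_i(t)=\int\eta_i(W_i|\bar W_i)\,dx,\qquad y_i(t)=\int_0^t\sk_i(\tau)E_i(t-\tau)\,d\tau,
\]
and let $E=\sum_i\nu_iE_i$, $y=y_1+y_2$ and $\Delta=\alpha^2+\varpi/\e$. Each $E_i$ is bounded. Hence $y$ is Lipschitz, $y(0)=0$, and
\[
\e y'=E-\sum_i\nu_iy_i .
\]
The change of variables $x\mapsto x+\tau v$ and \eqref{pyth} give $\int a_i^\tau\,dx=E_i(t-\tau)$ for $\tau\in[0,t]$. Also $a_i^*=\eta_i(F_i|Y_i)$, so $e^{-\nu_it/\e}\int a_i^*\,dx\le\alpha^2\chi$. Thus $\int A_i\,dx\le y_i+\alpha^2\chi$. Integrating \eqref{rough2} and \eqref{fine} in $x$, we get $E\le C(y+\Delta)$ and
\[
\e y'(t)\le C\chi(t)\big(E(t)+\Delta\big)+C\sum_i\int_0^t\sk_i(t-t')\big(t-t'+e^{-\beta t'/\e}\big)E_i(t')\,dt' .
\]
We integrate in $t$ and use $\int_0^\infty\sk_i(\tau)(\tau+e^{-\beta t'/\e})\,d\tau\le C\chi(t')$. The result is
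\[
y(t)\le C\int_0^t\frac{\chi(t')}{\e}\big(y(t')+\Delta\big)\,dt' .
\]
Gr\"onwall's lemma gives $y\le C\Delta$ on $[0,T]$. Integrating \eqref{rough1} in $x$ finishes the proof.
\end{proof}

\section{Euler limit: Optimal rate and initial layer}\label{sec:euler}

For a solution $f^\e$ of \eqref{bgk} we write $Z_i^\e=\mo{f_i^\e}$, $U^\e=\Pi Z^\e$ and $F_i^\e(t)=\mo{S_tf_i^\e(0)}$.

\begin{theorem}\label{thm:euler}
Let $\gamma_i\in(1,\frac{n+2}{n}]$, $\nu_i>0$, $s>\frac n2+1$ and $\sigma=\min\{1,s-1\}$, so that $\sigma=1$ if $n\ge2$. Let $U\in L^\infty(0,T;H^s(\T^n))$ solve \eqref{euler}, with $\inf\rho_i>0$. Let $Z^\ini$ be a Lipschitz pair of states with $\Pi Z^\ini=U(0)$, and set
\[
\Lambda(\theta)=e^{-\lambda(U(0))\theta}\big(Z^\ini-\iota U(0)\big),\qquad \cI^\e=\sup_{0\le t\le T}e^{-\beta t/\e}\,\cE(F^\e(t)|Z^\ini).
\]
Then every solution $f^\e$ of \eqref{bgk} satisfies, for $t\in[0,T]$,
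\begin{equation}\label{main}
\cE\big(U^\e(t)|U(t)\big)+\cE\big(Z^\e(t)\,|\,\iota U(t)+\Lambda(t/\e)\big)\le C\big(\cI^\e+\e^{2\sigma}\big).
\end{equation}
If $\cI^\e\le1$, then also
\begin{equation}\label{kinetic}
\|f_i^\e(t)-\cM_i[\iota_iU(t)]\|_{L^1(\T^n\times\R^n)}\le C\big(\sqrt{\cI^\e}+\e^\sigma+e^{-\beta t/\e}\big).
\end{equation}
The quantity $\cI^\e$ depends only on the initial data, and it is bounded as follows.
\begin{enumerate}[label=(\roman*)]
\item \emph{Prepared data.} If $Z^\ini=\iota U(0)$, then $\cI^\e\le C(\cH^\e+\e^2)$, where
\[
\cH^\e=\sum_i\iint\Big(h_i(f_i^\e(0))-h_i\big(\cM_i[\iota_iU^\e(0)]\big)\Big)dxdv+\cE\big(U^\e(0)|U(0)\big).
\]
\item \emph{General data.} If $f^\e(0)=f^\ini$ is any fixed datum of finite entropy with moments $Z^\ini$, then $\cI^\e\to0$ as $\e\to0$.
\item \emph{Lipschitz data.} If, in \textup{(ii)}, $|f_i^\ini(x,v)-f_i^\ini(y,v)|\le|x-y|\,w(v)$ with $(1+|v|^2)w\in L^1$, then $\cI^\e\le C\e^2$, with $C$ depending on $f^\ini$.
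\end{enumerate}
\end{theorem}

\begin{remark}
Let $\sigma=1$. In case (iii), and in case (i) with $\cH^\e\lesssim\e^2$, the bound \eqref{norms} shows that the densities, the momentum and the convective flux converge at the rate $\e$, uniformly on $[0,T]$.

Case (i) with $\cH^\e\lesssim\e^{1/4}$ contains \cite[Theorem 4.1]{CCHS}, whose proof uses the smallness of both terms of $\cH^\e$. That theorem assumes finite mass and a positive lower bound on the densities, so it also concerns the torus.
\end{remark}

\subsection{Free transport of a Maxwellian}

For a field of states $z(x)$ we set
\[
\cD_{i,k}[z]=\sum_{j_1,\dots,j_k}\pa_{x_{j_1}}\cdots\pa_{x_{j_k}}\mo{v_{j_1}\cdots v_{j_k}\cM_i[z]}.
\]
In particular $\cD_{i,0}[z]=z$ and $\cD_{i,1}[z]=\nabla\cdot(\rho u,\ \rho u\otimes u+p_i\I)$.

\begin{lemma}\label{lem:free}
Let $z:\T^n\to\cK$ satisfy $|\nabla z|\le L$, and let $0\le\tau\le T$.
\begin{enumerate}[label=(\roman*)]
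\item If $\nabla z=g_1+g_2$ with $\|g_1\|_{H^\sigma}\le L$ and $0<\sigma\le1$, then
\[
\big\|\mo{S_\tau\cM_i[z]}-z+\tau\cD_{i,1}[z]\big\|_{L^2}\le C\tau\big(\tau^\sigma+\|g_2\|_{L^2}\big).
\]
\item If $z$ is smooth, then $\mo{S_\tau\cM_i[z]}$ is smooth in $(\tau,x)$ for small $\tau$. For every $N$, with $C$ depending on $N$ and $\|z\|_{C^{N+2}}$,
\[
\Big|\mo{S_\tau\cM_i[z]}-\sum_{k=0}^N\frac{(-\tau)^k}{k!}\cD_{i,k}[z]\Big|\le C\tau^{N+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand sides are bounded, so we may assume that $\tau$ is small. Let $\pi$ be the probability measure on the unit ball proportional to $(1-|\xi|^2)^{d_i/2}d\xi$. For $|\xi|\le1$ define
\[
b=u+\sqrt{2\mu_i(\rho)}\,\xi,\qquad m=\rho\,(1,b),\qquad\Xi_\tau(y)=y+\tau b(y).
\]
The measure $\cM_i[z]\,dv$ is the image of $\rho\pi$ under $\xi\mapsto b$. In particular, all its moments are smooth functions of $z$. For a test function $\varphi$,
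\begin{equation}\label{weak}
\int\varphi\,\mo{S_\tau\cM_i[z]}\,dx=\iint\varphi(\Xi_\tau(y))\,m(y)\,dy\,\pi(d\xi).
\end{equation}
For small $\tau$ the maps $\Xi_\tau$ are uniformly bi-Lipschitz, and so
\[
\mo{S_\tau\cM_i[z]}=\int\frac{m}{\det(\I+\tau\nabla b)}\circ\Xi_\tau^{-1}\;\pi(d\xi).
\]
If $z$ is smooth, so is this expression. By \eqref{weak}, its $k$th derivative at $\tau=0$ is $(-1)^k\cD_{i,k}[z]$. Taylor's formula gives (ii).

For (i), the integrand at the point $\Xi_\tau(y)$ equals, for almost every $y$,
\[
m(\Xi_\tau y)-\int_0^\tau b(y)\cdot\nabla m(\Xi_{\tau'}y)\,d\tau'-\tau\,m(y)\,\nabla\cdot b(y)+O(\tau^2).
\]
We move every evaluation point to $\Xi_\tau y$. For $0\le\tau'\le\tau$ we have
\[
\|g\circ\Xi_{\tau'}-g\circ\Xi_\tau\|_{L^2}\le C\tau^a\|g\|_{H^a},\qquad0\le a\le1 ,
\]
by interpolation between the elementary cases $a=0$ and $a=1$. The functions $m,b$ are Lipschitz, and $\nabla m,\nabla b$ are products of $\nabla z$ with Lipschitz functions. We apply the inequality to $g_1$ with $a=\sigma$ and to $g_2$ with $a=0$. The integrand is then $m-\tau\nabla\cdot(m\otimes b)$, up to an error of the asserted size in $L^2$. Its integral against $\pi$ is $z-\tau\cD_{i,1}[z]$.
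\end{proof}

\subsection{Proof of Theorem \ref{thm:euler}}

\emph{The reference flow.} Let $Z^0=\iota U$ and $\Gamma_i=\pa_tZ_i^0+\cD_{i,1}[Z_i^0]$. The Euler system says that $\Pi\Gamma=0$. It also gives $\pa_tU\in L^\infty(0,T;H^{s-1})$. Thus $U$ is Lipschitz in $(t,x)$ and $\Gamma$ is bounded. Interpolation between $H^\sigma$ and $H^{1+\sigma}$ yields $\|U(t)-U(t')\|_{H^1}\le C|t-t'|^\sigma$. Both $\pa_tZ^0_i$ and $\cD_{i,1}[Z_i^0]$ are linear in $\nabla U$, with coefficients smooth in $U$. Consequently, in $L^2$,
\begin{equation}\label{time}
Z_i^0(t-\tau)-\tau\cD_{i,1}[Z_i^0(t-\tau)]=Z_i^0(t)-\tau\Gamma_i(t)+O(\tau^{1+\sigma}).
\end{equation}

By \eqref{relax}, the pair $Z^h(\theta)=Z^0(0)+\Lambda(\theta)$ solves $\pa_\theta Z^h=\nu(W^h-Z^h)$, where $W^h=W[Z^h]$. Hence
\begin{equation}\label{homog}
Z_i^h(t/\e)=e^{-\nu_it/\e}Z_i^\ini+\int_0^t\sk_i(\tau)\,W_i^h\big((t-\tau)/\e\big)\,d\tau .
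\end{equation}
The velocity of $W^h$ is $\bu(0)+\ell(\theta)$, where $\ell(\theta)=e^{-\lambda(U(0))\theta}\ell(0)$ and $\ell(0)$ is Lipschitz in $x$. We choose
\[
\bar W_i(t)=\big(\rho_i(t),\ \rho_i(t)(\bu(t)+\ell(t/\e))\big),\qquad Y=Z^\ini .
\]
Since $\lambda\ge2\beta$, the bounds \eqref{ref} hold, and
\[
\|\bar W(t)-Z^0(t)\|_{W^{1,\infty}}\le Ce^{-\beta t/\e},\qquad \bar W(t)=Z^0(t)-Z^0(0)+W^h(t/\e)+O(\e e^{-\beta t/\e}).
\]

\emph{The residual.} We apply Lemma \ref{lem:free}(i) with $g_1=\nabla Z_i^0(t-\tau)$, and then \eqref{time}. In $L^2$,
\[
\mo{S_\tau\cM_i[\bar W_i(t-\tau)]}=Z_i^0(t)-Z_i^0(0)-\tau\Gamma_i(t)+W_i^h\Big(\frac{t-\tau}{\e}\Big)+O\big(\tau^{1+\sigma}+(\tau+\e)e^{-\beta(t-\tau)/\e}\big).
\]
We integrate against $\sk_i$ and use \eqref{homog}. Since $|Z^0(t)-Z^0(0)|\le Ct$ and $\int_t^\infty(t+\tau)\sk_i(\tau)\,d\tau\le C\e\chi(t)$, we obtain
\begin{equation}\label{hatZ}
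\hat Z(t)=Z^0(t)+\Lambda(t/\e)-\e\nu^{-1}\Gamma(t)+O(\e^\sigma\chi(t))\qquad\text{in }L^2 .
\end{equation}
It follows that $\hat Z-\bar W=(Z^h-W^h)(t/\e)-\e\nu^{-1}\Gamma+O(\e^\sigma\chi)$. The map $\Pi\nu$ annihilates the first two terms, so $\|R\|_{L^2}\le C\e^\sigma\chi$.

We now apply Proposition \ref{prop:stab} with $\alpha^2=\cI^\e+C\e^{2\sigma}$ and $\bar Z=Z^0(t)+\Lambda(t/\e)$. By \eqref{hatZ}, this bounds the second term of \eqref{main}. The first term is bounded by \eqref{triangle}, because $\Pi\bar Z=U(t)$.

\emph{Proof of \eqref{kinetic}.} Let $\cI^\e\le1$. Then the initial masses are bounded. By \eqref{main}, \eqref{triangle} and \eqref{mean},
\[
\cE\big(W[Z^\e(t)]\,|\,Z^0(t)\big)\le C\big(\cI^\e+\e^{2\sigma}+e^{-2\beta t/\e}\big).
\]
By \eqref{norms} and \eqref{lip}, the $L^1$ norm of $\cM_i[W_i[Z^\e(t)]]-\cM_i[Z_i^0(t)]$ is therefore bounded by the right-hand side of \eqref{kinetic}. Lemma \ref{lem:key} also gives $\|S_\tau\cM_i[Z_i^0(t-\tau)]-\cM_i[Z_i^0(t)]\|_{L^1}\le C\tau$. Inserting these bounds in \eqref{duhamel} proves \eqref{kinetic}.

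\emph{The initial data.} For (i), let $\zeta_i=S_t\phi_i[Z_i^\ini]$ and $a_i(x)=H_i(S_tf_i^\e(0)|\zeta_i)$. The integral $\int a_i\,dx$ does not depend on $t$. Since the two states $Z_i^\ini$ have the same velocity, $\sum_i(\eta_i(Z_i|Z_i^\ini)-\eta_i(Z_i))$ depends only on $\Pi Z$. Hence \eqref{pyth} gives $\sum_i\int a_i\,dx=\cH^\e$.

As in \eqref{far}, we have $\eta_i(F_i^\e)\le C(1+a_i)$. For small $t$, Lemma \ref{lem:key} gives $Q_i(\zeta_i;\delta)\le C|\delta|^2$ and $|\mo{G_i(\zeta_i)}-Z_i^\ini|\le Ct$. Choosing $\delta$ in \eqref{young} as in Step 2 above, we get
\[
\min\{|F_i^\e-Z_i^\ini|^2,1\}\le C(a_i+t^2).
\]
This is trivial when $t$ is not small. By \eqref{crit}, $\cE(F^\e(t)|Z^\ini)\le C(\cH^\e+t^2)$, and (i) follows from $t^2e^{-\beta t/\e}\le C\e^2$.

For (ii), \eqref{pyth} gives $\eta_i(F_i(t))\le\int S_th_i(f_i^\ini)\,dv$. The right-hand side has constant integral and converges in $L^1(\T^n)$ as $t\to0$. Likewise $F(t)\to Z^\ini$ in $L^1$. By Lemma \ref{lem:eta} and Vitali's theorem, $\cE(F(t)|Z^\ini)$ is bounded and tends to $0$ as $t\to0$. This implies $\cI^\e\to0$.

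In case (iii) we have $|F(t)-Z^\ini|\le Ct$, and Lemma \ref{lem:eta} gives $\cE(F(t)|Z^\ini)\le Ct^2$. \qed

\section{Higher-order limits: Moment expansion and Navier--Stokes system}\label{sec:ns}

The first correction to \eqref{euler} is the system
\begin{equation}\label{ns}
\pa_tU+\nabla\cdot\cA(U)=\e\cB(U),\qquad\cB(U)=\big(\nabla\cdot(\mathsf D\nabla q),\ -\nabla\cdot(\mathsf D\nabla q),\ \nabla\cdot(\mathbb S_1+\mathbb S_2)\big),
\end{equation}
where
\[
q=\mu_1(\rho_1)-\mu_2(\rho_2),\qquad\mathsf D=\frac{\rho_1\rho_2}{\lambda\rho},\qquad\mathbb S_i=\frac{p_i(\rho_i)}{\nu_i}\Big(\nabla\bu+(\nabla\bu)^t-(\gamma_i-1)(\nabla\cdot\bu)\I\Big).
\]

\begin{theorem}\label{thm:ns}
Let $\gamma_i\in(1,\frac{n+2}{n}]$ and $\nu_i>0$. Let $f^\ini$ have finite entropy, and assume that $F_i(t)=\mo{S_tf_i^\ini}$ is smooth on $[0,t_0]\times\T^n$ for some $t_0>0$. Let $U$ be a smooth solution of \eqref{euler} on $[0,T]$, with positive densities and $U(0)=\Pi F(0)$. Let $f^\e$ be any solution of \eqref{bgk} with datum $f^\ini$.
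\begin{enumerate}[label=(\roman*)]
\item There are smooth profiles $Z^j(t,x)$ and $\tilde Z^j(\theta,x)=O(e^{-\beta\theta})$, independent of $\e$ and with $Z^0=\iota U$, such that for every $N\ge0$ and $\e\le\e_N$,
\[
\sup_{0\le t\le T}\cE\big(Z^\e(t)\,|\,Z^{[N]}(t)\big)\le C_N\e^{2N+2},\qquad Z^{[N]}(t)=\sum_{j=0}^N\e^j\big(Z^j(t)+\tilde Z^j(t/\e)\big).
\]
\item For small $\e$, the system \eqref{ns} has a classical solution $U^\e_{\rm NS}$ on $[0,T]$ with datum $U(0)+\e\Pi Z^1(0)$, and
\[
\cE\big(U^\e(t)\,|\,U^\e_{\rm NS}(t)\big)\le C\e^4+C\e^2e^{-2\beta t/\e}.
\]
If $f_i^\ini=\cM_i[\iota_iU(0)]$, then $\Pi Z^1(0)=0$ and the last term can be omitted.
\item Let $f_i^\ini=\cM_i[\iota_iU(0)]$ and $\cB(U(0))\not\equiv0$, which holds whenever $q(0,\cdot)$ is not constant. Then, for all small $t>0$,
\[
\lim_{\e\to0}\e^{-1}\|U^\e(t)-U(t)\|_{L^1}>0 .
\]
In particular, the error $\e^2$ in Theorem \ref{thm:euler} cannot be replaced by $o(\e^2)$.
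\end{enumerate}
\end{theorem}

The assumption on $F$ holds for smooth data that decay rapidly in $v$ together with their derivatives. By Lemma \ref{lem:free}, it also holds for Maxwellians with smooth parameters and positive densities.

\begin{remark}
The mass diffusion in \eqref{ns} agrees, to the order considered, with the formal result \cite[Theorem 3.1]{CCHS}. The viscosities agree only when $\gamma_i=\frac{n+2}{n}$. The difference comes from the factor $\frac{n\gamma_i}{n+2}$ in \cite[Lemma 3.1(iii)]{CCHS}. An integration by parts in $v$ shows that this factor should be $1$. The computation below does not use that lemma.
\end{remark}

\subsection{Expansion of the moment hierarchy}

Let $\cN_k[Z]=(\cD_{i,k}[W_i[Z]])_{i=1,2}$. Formally, the quantities $X_k=\mo{(v\cdot\nabla_x)^kf}$ satisfy
\begin{equation}\label{hier}
\e(\pa_tX_k+X_{k+1})=\nu(\cN_k[X_0]-X_k),\qquad X_k(0)=(-\pa_t)^kF(0),\qquad k\ge0 .
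\end{equation}
Unlike \eqref{bgk}, this hierarchy has smooth nonlinearities. We solve it in powers of $\e$ by the boundary function method \cite{VBK95}, with the ansatz
\[
X_k\sim\sum_{j\ge0}\e^j\big(X_k^j(t,x)+\tilde X_k^j(t/\e,x)\big).
\]
Write $Z^j=X_0^j$, $\tilde Z^j=\tilde X_0^j$, $U^j=\Pi Z^j$ and $\tilde U^j=\Pi\tilde Z^j$. Let $\cN_k^j$ be the coefficient of $\e^j$ in $\cN_k[\sum_l\e^lZ^l(t)]$, and let $\tilde\cN_k^j$ be the coefficient of $\e^j$ in
\begin{equation}\label{diff}
\cN_k\Big[\sum_l\e^l\big(Z^l(\e\theta)+\tilde Z^l(\theta)\big)\Big]-\cN_k\Big[\sum_l\e^lZ^l(\e\theta)\Big].
\end{equation}
With terms of index $-1$ equal to zero, the equations to be solved are
\begin{align}
\pa_tX_k^{j-1}+X_{k+1}^{j-1}&=\nu(\cN_k^j-X_k^j),\label{outer}\\
\pa_\theta\tilde X_k^j+\tilde X_{k+1}^{j-1}&=\nu(\tilde\cN_k^j-\tilde X_k^j),\label{inner}\\
X_k^j(0)+\tilde X_k^j(0)&=\mathbf 1_{j=0}\,(-\pa_t)^kF(0).\label{init}
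\end{align}
Let $\mathscr D$ be the class of smooth functions of $(\theta,x)\in[0,\infty)\times\T^n$ such that the function and each of its derivatives is bounded by $e^{-2\beta\theta}$ times a polynomial in $\theta$.

\begin{lemma}\label{lem:profiles}
The equations \eqref{outer}--\eqref{init} have a solution with $X_k^j\in C^\infty([0,T]\times\T^n)$, $\tilde X_k^j\in\mathscr D$ and $Z^0=\iota U$. Moreover,
\begin{equation}\label{U1}
\pa_tU^1+\nabla\cdot\big(D\cA(U)U^1\big)=\cB(U).
\end{equation}
If $f_i^\ini=\cM_i[\iota_iU(0)]$, then $\tilde U^1=0$ and $U^1(0)=0$.
\end{lemma}

\begin{proof}
We argue by induction on $j$, and impose in addition the solvability condition
\begin{equation}\label{solv}
\Pi(\pa_tZ^j+X_1^j)=0 .
\end{equation}
Two facts will be used repeatedly. First, by the mean value formula, each coefficient of \eqref{diff} is a sum of terms containing a layer profile or one of its derivatives as a factor, the other factors growing at most polynomially. It therefore belongs to $\mathscr D$ if these profiles do. Second, if $a(x)\ge2\beta$ is smooth and $(\pa_\theta+a)g\in\mathscr D$ with $g(0)$ smooth, then $g\in\mathscr D$.

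For $j=0$ take $Z^0=\iota U$ and $X_k^0=\cN_k[Z^0]$. Then \eqref{solv} is the Euler system. Take $\tilde Z^0=\Lambda$, the layer of Theorem \ref{thm:euler} with $Z^\ini=F(0)$. For $k\ge1$, define $\tilde X_k^0\in\mathscr D$ by the linear equation \eqref{inner} with \eqref{init}.

Let $j\ge1$, and suppose that all profiles of lower order are known. For $k=0$, the right-hand sides of \eqref{outer} and \eqref{inner} come from the expansion of the map $\cQ$ in \eqref{relax}. This map takes values in $\ker\Pi$ and vanishes on the range of $\iota$. Its differential at any $Z$ acts on $\ker\Pi$ as multiplication by $-\lambda(\Pi Z)$. We proceed in four steps.

(a) Applying $\Pi$ to \eqref{inner} and \eqref{init} for $k=0$, we are led to set
\[
\tilde U^j(\theta)=\int_\theta^\infty\Pi\tilde X_1^{j-1}\,d\theta',\qquad U^j(0)=-\tilde U^j(0).
\]

(b) Write $Z^j=D\iota(U)U^j+K^j$ with $K^j\in\ker\Pi$. For $k=0$, the right-hand side of \eqref{outer} is $-\lambda(U)K^j$ plus known terms in $\ker\Pi$. The left-hand side lies in $\ker\Pi$, by \eqref{solv} at order $j-1$. This determines $K^j$.

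(c) We have $\Pi\cN_1[\iota U]=\nabla\cdot\cA(U)$ for every field $U$. By \eqref{outer} for $k=1$, the condition \eqref{solv} therefore prescribes $\pa_tU^j+\nabla\cdot(D\cA(U)U^j)$ as a known smooth function. This linear system is symmetrized by the Hessian of the strictly convex entropy $\sum_i\eta_i(\iota_iU)$. It has a smooth solution on $[0,T]$ with the datum from (a). Then \eqref{outer} defines $X_k^j$ for all $k\ge1$.

(d) Write $\tilde Z^j=D\iota(U(0))\tilde U^j+\tilde K^j$ with $\tilde K^j\in\ker\Pi$. For $k=0$, the equation \eqref{inner} prescribes $(\pa_\theta+\lambda(U(0)))\tilde K^j$ as a known element of $\mathscr D$ with values in $\ker\Pi$. Together with \eqref{init}, this determines $\tilde K^j\in\mathscr D$. Then \eqref{inner} and \eqref{init} define $\tilde X_k^j\in\mathscr D$ for $k\ge1$. The induction is complete.

We now compute the equation for $U^1$. Let $\bb_i=\pa_t\bu+\bu\cdot\nabla\bu+\nabla\mu_i(\rho_i)$. The Euler system gives $\rho_1\bb_1=-\rho_2\bb_2=\frac{\rho_1\rho_2}{\rho}\nabla q$. By \eqref{pressure} and symmetry,
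\[
\int v_av_bv_c\,\cM_i[Z_i^0]\,dv=\rho_i\bu_a\bu_b\bu_c+p_i\,(\bu_a\delta_{bc}+\bu_b\delta_{ac}+\bu_c\delta_{ab}).
\]
Using $\pa_tp_i+\nabla\cdot(p_i\bu)=-(\gamma_i-1)p_i\nabla\cdot\bu$ and $\nabla p_i=\rho_i\nabla\mu_i$, we find
\begin{align*}
(\pa_tZ^0+X_1^0)_i&=(0,\ \rho_i\bb_i),\\
(\pa_tX_1^0+X_2^0)_i&=\nabla\cdot\big(\rho_i\bb_i,\ \rho_i(\bb_i\otimes\bu+\bu\otimes\bb_i)+\nu_i\mathbb S_i\big).
\end{align*}
The first line and \eqref{outer} for $k=0$ give
\[
K_i^1=(0,J_i),\qquad J_1=-J_2=-\mathsf D\nabla q,\qquad DW_i[Z^0]K^1=(0,\ J_i+\rho_i\bb_i/\nu_i).
\]
The derivative of $\cD_{i,1}$ at $Z_i^0$ in a direction $(0,J)$ is $\nabla\cdot(J,\ J\otimes\bu+\bu\otimes J)$. Hence \eqref{outer} for $k=1$ becomes
\[
(X_1^1)_i=\big(D\cN_1[Z^0]D\iota(U)U^1\big)_i+\nabla\cdot\big(J_i,\ J_i\otimes\bu+\bu\otimes J_i-\mathbb S_i\big).
\]
Thus $\Pi X_1^1=\nabla\cdot(D\cA(U)U^1)-\cB(U)$, and \eqref{solv} is \eqref{U1}.

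Finally, let $f_i^\ini=\cM_i[\iota_iU(0)]$. Then $\Lambda=0$, and Lemma \ref{lem:free}(ii) gives $(-\pa_t)^kF(0)=X_k^0(0)$. So $\tilde X_k^0=0$ for all $k$, and (a) yields $\tilde U^1=0$ and $U^1(0)=0$.
\end{proof}

\subsection{The viscous system}

The next lemma is a standard vanishing viscosity estimate.

\begin{lemma}\label{lem:ns}
Let $k>\frac n2+3$ be an integer. For small $\e$, the system \eqref{ns} has a solution $U_{\rm NS}^\e\in C([0,T];H^k)$ with datum $U(0)+\e U^1(0)$, and $\|U_{\rm NS}^\e-U-\e U^1\|_{H^k}\le C\e^2$ on $[0,T]$.
\end{lemma}

\begin{proof}
At fixed $\rho$, the function $q$ has derivative $\mu_1'+\mu_2'>0$ with respect to $\rho_1$. We may therefore use the variables $y=(\rho,q,\bu)$. In these variables,
\[
p_\rho=\frac{\rho\,\mu_1'\mu_2'}{\mu_1'+\mu_2'}>0,\qquad p_q=\frac{\rho_1\mu_1'-\rho_2\mu_2'}{\mu_1'+\mu_2'}.
\]
With $D_t=\pa_t+\bu\cdot\nabla$, the system \eqref{ns} reads
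\begin{gather*}
\frac{p_\rho}{\rho}D_t\rho+p_\rho\nabla\cdot\bu=0,\qquad\frac{D_tq}{\mu_1'+\mu_2'}+p_q\nabla\cdot\bu=\e\nabla\cdot(\mathsf D\nabla q),\\
\rho D_t\bu+p_\rho\nabla\rho+p_q\nabla q=\e\nabla\cdot(\mathbb S_1+\mathbb S_2).
\end{gather*}
Summing over repeated indices, it has the form $\mathsf A_0(y)\pa_ty+\mathsf A_j(y)\pa_jy=\e\pa_j(\mathsf B_{jl}(y)\pa_ly)$. Here $\mathsf A_0$ is diagonal and positive, and the $\mathsf A_j$ are symmetric.

The symbol of the viscous term is $\sum_i\frac{p_i}{\nu_i}(|\xi|^2\I+(2-\gamma_i)\xi\otimes\xi)$. It is positive definite unless $n=1$ and $\gamma_1=\gamma_2=3$, in which case $\mathbb S_i=0$. So $\mathsf B$ is a strongly elliptic block acting on the components $y'=(q,\bu)$, or on $y'=q$ in the exceptional case. For such symmetric hyperbolic-parabolic systems we use the local existence theorem of \cite{VH72,K84}, in its periodic version. It provides a solution in $C_tH^k$ with $y'\in L^2_tH^{k+1}$. For fixed $\e$, this solution continues as long as it remains bounded in $H^k$ with values in a compact set of nonvacuum states.

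By \eqref{U1}, the field $U+\e U^1$ solves \eqref{ns} up to $O(\e^2)$ in every $C^l$ norm. Let $y^a$ denote this field in the new variables, and let $w=y-y^a$, so that $w(0)=0$. As long as $\|w\|_{H^k}$ is below a small fixed constant,
\[
\pa_tw+\mathsf A_0^{-1}\mathsf A_j(y)\pa_jw=\e\mathsf A_0^{-1}(y)\,\pa_j\Big(\mathsf B_{jl}(y)\pa_lw+\big(\mathsf B_{jl}(y)-\mathsf B_{jl}(y^a)\big)\pa_ly^a\Big)+\mathcal G,
\]
where $\|\mathcal G\|_{H^k}\le C(\|w\|_{H^k}+\e^2)$. Apply $\pa^\alpha$ with $|\alpha|\le k$ and multiply by $\mathsf A_0(y)\pa^\alpha w$. The symmetry of $\mathsf A_j$, the Moser commutator estimates and G{\aa}rding's inequality give
\[
\frac{d}{dt}\sum_{|\alpha|\le k}\int\mathsf A_0(y)\pa^\alpha w\cdot\pa^\alpha w\,dx+c\e\|\nabla w'\|_{H^k}^2\le C\e\|\nabla w'\|_{H^k}\|w\|_{H^k}+C\|w\|_{H^k}^2+C\e^4 .
\]
Young's inequality and Gr\"onwall's lemma yield $\|w\|_{H^k}\le C\e^2$. For small $\e$ this closes the continuation argument on $[0,T]$.
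\end{proof}

\subsection{Proof of Theorem \ref{thm:ns}}

Fix $N$, and let $X_k$ now denote the series of Lemma \ref{lem:profiles} truncated at order $N$, so that $X_0=Z^{[N]}$. The layer $\Lambda$ has no density component. Hence $X_0$ takes values in a fixed set $\cK^2$ for small $\e$.

The $X_k$ take the initial values in \eqref{hier} exactly. We apply Taylor's formula in $\e$, at fixed $t$ for the outer part and at fixed $\theta$ for the difference \eqref{diff}. In the second remainder the powers of $\theta$ are absorbed by the decay of the layer profiles. By \eqref{outer} and \eqref{inner}, uniformly on $[0,T]\times\T^n$,
\begin{equation}\label{approx}
\e(\pa_tX_k+X_{k+1})=\nu(\cN_k[X_0]-X_k)+O(\e^{N+1}),\qquad0\le k\le N .
\end{equation}

Decrease $t_0$ so that the densities of $F$ are positive on $[0,t_0]$. We choose $\bar W=W[X_0]$, and $Y(t)=F(t)$ for $t\le t_0$, $Y(t)=F(0)$ for $t>t_0$. This is a reference flow, and all $x$-derivatives of $\bar W$ are bounded uniformly in $\e$. To compute $\hat Z$, we differentiate
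\[
t'\longmapsto e^{-\nu_i(t-t')/\e}\sum_{k=0}^N\frac{(t'-t)^k}{k!}(X_k)_i(t')
\]
and integrate over $[0,t]$. By \eqref{approx} the sum telescopes. It leaves one term containing $(t'-t)^NX_{N+1}$, whose integral is $O(\e^{N+1})$. Thus
\[
(X_0)_i(t)=e^{-\nu_it/\e}\sum_{k=0}^N\frac{t^k}{k!}\pa_t^kF_i(0)+\int_0^t\sk_i(\tau)\sum_{k=0}^N\frac{(-\tau)^k}{k!}\cD_{i,k}[\bar W_i(t-\tau)]\,d\tau+O(\e^{N+1}).
\]
The first sum is $Y_i(t)+O(t^{N+1})$. By Lemma \ref{lem:free}(ii), the second is $\mo{S_\tau\cM_i[\bar W_i(t-\tau)]}+O(\tau^{N+1})$. Therefore $\hat Z=X_0+O(\e^{N+1})$.

Since $\Pi\nu(X_0-W[X_0])=0$, it follows that $|R|\le C\e^{N+1}\le C\e^N\chi$. Moreover,
\[
\cE(F(t)|Y(t))\le C\mathbf 1_{t>t_0}\le C\e^{2N}e^{\beta t/\e}.
\]
Proposition \ref{prop:stab} gives $\cE(Z^\e|Z^{[N]})\le C\e^{2N}$. Using this with $N+1$ in place of $N$, together with \eqref{triangle}, proves (i).

Next, $\tilde U^0=\Pi\Lambda=0$. Hence (i) with $N=1$ and \eqref{triangle} give
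\begin{equation}\label{first}
\cE\big(U^\e(t)\,|\,U(t)+\e U^1(t)+\e\tilde U^1(t/\e)\big)\le C\e^4 .
\end{equation}
Assertion (ii) follows from \eqref{triangle}, Lemma \ref{lem:ns} and the last statement of Lemma \ref{lem:profiles}.

In the setting of (iii) we have $\tilde U^1=0$. By \eqref{first} and \eqref{norms}, $\e^{-1}(U^\e(t)-U(t))\to U^1(t)$ in $L^1$. Since $U^1(0)=0$, the equation \eqref{U1} gives $\pa_tU^1(0)=\cB(U(0))\not\equiv0$. So $U^1(t)\not\equiv0$ for small $t>0$. By \eqref{norms}, $\cE(U^\e(t)|U(t))\ge c(t)\e^2$ for small $\e$, although $\cH^\e=0$. Finally, if $\nabla\cdot(\mathsf D\nabla q)=0$, then $\int\mathsf D|\nabla q|^2dx=0$ and $q$ is constant. \qed

\appendix

\section{Existence of solutions with finite entropy}\label{app}

Existence is treated in \cite{KS24} for a single gas and in \cite[Appendix C]{CCHS} for $\nu_1=\nu_2=1$. We give a short proof for all collision frequencies. Like those works, it relies on velocity averaging \cite{GLPS88}, in the following form. Let $1<r<\infty$, and let $g^a$ and $(\pa_t+v\cdot\nabla_x)g^a$ be bounded in $L^r((0,T)\times\T^n\times\R^n)$. Then $\int g^a\varphi\,dv$ is relatively compact in $L^r_{\rm loc}((0,T)\times\T^n)$ for every $\varphi\in C_c^\infty(\R^n)$.

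\begin{proposition}
For every $\e,T>0$ and every datum of finite entropy, the system \eqref{bgk} has a solution on $[0,T]$.
\end{proposition}

\begin{proof}
We absorb $\e$ into $\nu_i$. For a delay $a>0$, define $f^a$ successively on intervals of length $a$ by \eqref{duhamel}, with the Maxwellian at time $t$ replaced by
\[
M_i^a(t)=\cM_i\big[W_i[Z^a(t-a)]\big]\quad\text{for }t\ge a,\qquad M_i^a(t)=0\quad\text{for }t<a .
\]
Let $\cH(t)=\sum_i\iint(f_i^a+h_i(f_i^a))\,dxdv$. Jensen's inequality in \eqref{duhamel}, followed by \eqref{mean} and \eqref{pyth}, gives
\[
\cH(t)\le\cH(0)+\sum_i\nu_i\int_0^t\iint\big(M_i^a+h_i(M_i^a)\big)\,dxdv\,dt'\le\cH(0)+\max_i\nu_i\int_0^{(t-a)_+}\cH(t')\,dt' .
\]
So the mass and entropy of $f^a$ and $M^a$ are bounded on $[0,T]$, uniformly in $a$. These functions are thus bounded in some $L^r$ with $r>1$, and have bounded second moments.

By velocity averaging, $Z^a\to Z$ in $L^1((0,T)\times\T^n)$ and almost everywhere along a sequence $a\to0$. By Fatou's lemma, each $Z_i$ is a state almost everywhere. Then $\cM_i[W_i[Z^a]]\to\cM_i[W_i[Z]]$ in $L^1(\R^n)$ for almost every $(t,x)$. This follows from \eqref{lip} where $\rho_i>0$, and from $\rho_i^a\to0$ elsewhere. The norm of the difference is at most $\rho_i^a+\rho_i$, which converges in $L^1$. Hence the convergence holds in $L^1((0,T)\times\T^n\times\R^n)$.

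By continuity of translations, $M_i^a$ has the same limit. The Duhamel formula now shows that $f^a$ converges in $C([0,T];L^1)$ to a pair $f$ which has moments $Z$ and satisfies \eqref{duhamel}. The entropy bound passes to the limit by Fatou's lemma.
\end{proof}

\end{document}
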